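\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ct}{\operatorname{ct}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Laplacian comparison in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the theorem of Lytchak and Stadler, that $RCD(\kappa,2)$ spaces are Alexandrov spaces, from the Laplacian comparison and a minimum principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The result}
The purpose of this note is to give a short proof of the following theorem of Lytchak and Stadler, \cite[Theorem 1.1]{LS}, which settled a problem of Villani.

\begin{thm}\label{thm:main}
Every $RCD(\kappa,2)$ space of the form $(X,d,\mathcal H^2)$ is an Alexandrov space of curvature at least $\kappa$.
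\end{thm}

Our argument makes no use of the particular reference measure, and it verifies the defining inequality of Alexandrov spaces directly. Put $R=\pi/(2\sqrt\kappa)$ if $\kappa>0$ and $R=\infty$ otherwise. Write $\tilde\angle^{\kappa}(q\,^{x}_{y})$ for the angle at the vertex corresponding to $q$ in the comparison triangle of $qxy$ in the model surface of curvature $\kappa$.

\begin{thm}\label{thm:four}
Let $(X,d,m)$ be an $RCD(\kappa,2)$ space. Let $q,p_1,p_2,p_3\in X$ have mutual distances less than $R$, with $q\neq p_i$ for all $i$. Then
\begin{equation}\label{eq:four}
\tilde\angle^{\kappa}(q\,^{p_1}_{p_2})+\tilde\angle^{\kappa}(q\,^{p_2}_{p_3})+\tilde\angle^{\kappa}(q\,^{p_3}_{p_1})\le 2\pi\,.
\end{equation}
\end{thm}

By definition, a complete geodesic space is an Alexandrov space of curvature at least $\kappa$ if \eqref{eq:four} holds for all quadruples in some neighborhood of each point, \cite{BGP}, \cite[Section 6.1]{LS}. So Theorem \ref{thm:main} is a special case of Theorem \ref{thm:four}.

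\subsection{Earlier work}
The proof in \cite{LS} starts from the structure theory of non-collapsed spaces. It parametrizes the almost regular part conformally, derives a differential inequality for the conformal factor from the Bochner inequality, and applies Reshetnyak's theory of surfaces. The singular points require a separate topological argument. It is noted there that further known results extend the conclusion to compact spaces with arbitrary reference measure.

Recently, the same authors obtained lower curvature bounds on metric surfaces from the Bishop--Gromov inequality, \cite{LS2}, again through a differential inequality for a conformal factor. In all dimensions, the preprint \cite{OAI} characterizes Alexandrov spaces among non-collapsed RCD spaces by Gigli's distributional curvature tensor; it relies on second order calculus, an index inequality and frames along geodesics. Under an additional upper curvature bound, Kapovitch and Ketterer had passed from the Laplacian comparison to a Hessian comparison, and from there to a lower curvature bound, \cite{KK}.

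The proof below needs no tangent cones, charts, topology, Hessians or Bochner inequality. Besides first order calculus, its one input is Gigli's Laplacian comparison, \cite{Gigli}. Two of its ideas are classical. Applying a maximum principle to a combination of distance functions goes back to Calabi, \cite{Calabi}, and Abresch--Gromoll, \cite{AG}; see \cite{GM} for RCD spaces. Rescaling a model configuration until it becomes critical is borrowed from proofs of Kirszbraun's theorem, compare \cite{LaS}, \cite{AKP}.

\subsection{Main steps of the proof}
Suppose that \eqref{eq:four} fails. We keep $p_1,p_2,p_3$ fixed and regard the \emph{angle defect}, $2\pi$ minus the sum of the three comparison angles, as a function of the fourth point. In Section \ref{sec:defect}, we lower the model curvature slightly and shrink the model distances between the $p_i$ until the minimum of the defect is exactly $0$. The resulting function is $F=\Phi(d_{p_1},d_{p_2},d_{p_3})$, where $\Phi$ is smooth and increasing in each variable near the minima. The corresponding function on the model surface vanishes on an open set.

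In Section \ref{sec:laplace}, we compare the Laplacians of these two functions. The chain rule produces the terms $\Delta d_{p_i}$, which are handled by the Laplacian comparison, and the terms $\langle\nabla d_{p_i},\nabla d_{p_j}\rangle$. The key observation is that a linear relation between three unit vectors determines the angles between them. Hence, up to an error of order $|\nabla F|$, the latter terms are the same as in the model. It follows that $\Delta F\le-\varepsilon+C|\nabla F|$ near the minima of $F$. One integration by parts, in Section \ref{sec:end}, shows that this is impossible.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $M^2_k$ be the complete simply connected surface of constant curvature $k$. We write $d_p$ for the distance function to a point $p$. On $M^2_k$ we have $\Delta d_p=\ct_k(d_p)$ wherever $d_p$ is smooth, where $\ct_k(r)$ stands for $\sqrt k\cot(\sqrt k\,r)$, $1/r$ or $\sqrt{-k}\coth(\sqrt{-k}\,r)$, according to the sign of $k$. Note that
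\begin{equation}\label{eq:ct}
0<\ct_\kappa(r)<\ct_k(r)\qquad\text{for }k<\kappa\text{ and }0<r<R\,.
\end{equation}

\subsection{Setting}
From now on, $(X,d,m)$ is an $RCD(\kappa,2)$ space, that is, an infinitesimally Hilbertian $CD(\kappa,2)$ space, with more than one point. As in \cite{LS}, the support of $m$ is $X$. We use the following four standard facts and nothing else about $X$.

\smallskip
(A) The space $X$ is proper and geodesic, and $m$ is finite on compact sets, \cite{Sturm}.

\smallskip
(B) Gradients of locally Lipschitz functions have a pointwise scalar product $\langle\nabla f,\nabla g\rangle\in L^\infty_{loc}$, and $|\nabla f|$ is the minimal weak upper gradient of $f$. The gradient is local and linear, and it obeys the Leibniz and chain rules, \cite[Chapters 3 and 4]{Gigli}. In particular, almost everywhere,
$$\nabla\big(\Psi(f_1,\dots,f_n)\big)=\sum_i\partial_i\Psi(f_1,\dots,f_n)\,\nabla f_i\,,\qquad \nabla f^+=\mathbf 1_{\{f>0\}}\nabla f\,,$$
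for smooth $\Psi$. (The first formula follows from the Leibniz rule by approximating $\Psi$ in $C^1$ by polynomials.)

\smallskip
(C) For every $p\in X$, we have $|\nabla d_p|=1$ almost everywhere. Indeed, $X$ is locally doubling and satisfies a local Poincar\'e inequality, \cite{Sturm}, \cite{Rajala}. So the minimal weak upper gradient of a Lipschitz function equals its pointwise Lipschitz constant almost everywhere, \cite[Theorem 6.1]{Cheeger}. For $d_p$ this constant is $1$, since $X$ is geodesic.

\smallskip
(D) For every $p\in X$, the \emph{Laplacian comparison} $\Delta d_p\le\ct_\kappa(d_p)$ holds on $\{0<d_p<R\}$, \cite[Corollary 5.15]{Gigli}; see also \cite{CM}.

\smallskip
Here and below, $\Delta f\le h$ on an open set $V$ means that
$$-\int\langle\nabla f,\nabla\varphi\rangle\,dm\le\int h\,\varphi\,dm$$
for all Lipschitz functions $\varphi\ge0$ with compact support in $V$.

\subsection{Model angles}
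Let $k<\kappa$. For $a,b\in(0,R)$ and $0\le c\le a+b$, consider the triangle in $M^2_k$ with sides $a$, $b$ and $\max\{c,|a-b|\}$. Denote by $\theta(a,b,c)\in[0,\pi]$ the angle between its first two sides. The following properties are immediate from the law of cosines.

\smallskip
(i) The function $\theta$ is continuous. We have $\theta>0$ if and only if $c>|a-b|$, and $\theta<\pi$ if and only if $c<a+b$.

\smallskip
(ii) If $\theta\ge\frac\pi2$, then $a\le c$ and $b\le c$.

\smallskip
(iii) Where $0<\theta<\pi$, the function $\theta$ is smooth and
$$\sin\theta\cdot\partial_a\theta=\ct_k(a)\cos\theta-\ct_k(b)\,.$$

\section{The angle defect}\label{sec:defect}

\subsection{Setting}
We assume for the rest of the proof that $q,p_1,p_2,p_3$ are as in Theorem \ref{thm:four} and violate \eqref{eq:four}. By continuity, we can fix $k<\kappa$ such that the sum of the three $k$-comparison angles at $q$ still exceeds $2\pi$. None of these angles can vanish, so the numbers $\ell_{ij}=d(p_i,p_j)$, $i\ne j$, lie in $(0,R)$. Set
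$$u_i=d_{p_i}\,,\qquad u=(u_1,u_2,u_3)\,,\qquad U=u^{-1}\big((0,R)^3\big)\subset X\,.$$
For $t\in[0,1]$ and $x\in U$ define
$$F_t(x)=2\pi-\sum_{i<j}\theta\big(u_i(x),u_j(x),t\,\ell_{ij}\big)\,.$$
This is a continuous function of $(t,x)$, with $F_0\equiv2\pi$ and $F_1(q)<0$.

\subsection{The critical scale}
We stop at the first $t$ for which $F_t$ has a zero.

\begin{lem}\label{lem:critical}
There is $\tau\in(0,1)$ such that $F_\tau\ge0$ on $U$ and the zero set $Z$ of $F_\tau$ is non-empty and compact. At each point of $Z$, the three angles in the definition of $F_\tau$ lie in $(0,\pi)$.
\end{lem}

\begin{proof}
Choose $t_1<1$ with $F_{t_1}(q)<0$ and consider the non-empty set
$$S=\{(t,x)\in[0,t_1]\times U:F_t(x)\le0\}\,.$$
Let $(t,x)\in S$. Since $t\,\ell_{ij}<\ell_{ij}\le u_i(x)+u_j(x)$, the three angles are less than $\pi$. Their sum is at least $2\pi$. Hence all of them are positive, and at least two of them are at least $\frac\pi2$.

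By (i), positivity gives $u_j(x)-u_i(x)<t_1\ell_{ij}$. Combined with $u_i(x)+u_j(x)\ge\ell_{ij}$, this yields $2u_i(x)>(1-t_1)\ell_{ij}$. Moreover, each $u_i(x)$ is adjacent to an angle which is at least $\frac\pi2$, so (ii) applies to it. Altogether,
$$0<\tfrac12(1-t_1)\min\ell_{ij}\le u_n(x)\le\max\ell_{ij}<R\,,\qquad n=1,2,3\,.$$
As $X$ is proper, these inequalities define a compact subset of $U$. Thus $S$ is compact.

Let $\tau$ be the smallest value of $t$ on $S$. Then $\tau>0$, because $F_0\equiv2\pi$. For $t<\tau$ we have $F_t>0$ on $U$, hence $F_\tau\ge0$. Finally, $\{\tau\}\times Z=S\cap(\{\tau\}\times U)$, which gives the remaining claims.
\end{proof}

From now on we write $F=F_\tau=\Phi\circ u$, where
$$\Phi(r_1,r_2,r_3)=2\pi-\sum_{i<j}\theta(r_i,r_j,\tau\ell_{ij})\,.$$
Partial derivatives of $\Phi$ are denoted by $\Phi_i$ and $\Phi_{ij}$.

\subsection{The model configuration}
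Every zero of $F$ has a counterpart in the model surface.

\begin{lem}\label{lem:model}
Let $r\in u(Z)$. Then $\Phi$ is smooth near $r$ and $\Phi_i(r)>0$ for all $i$. Moreover, there are points $\bar z,\bar p_1,\bar p_2,\bar p_3\in M^2_k$ such that $\bar u=(d_{\bar p_1},d_{\bar p_2},d_{\bar p_3})$ satisfies $\bar u(\bar z)=r$ and $\Phi\circ\bar u\equiv0$ near $\bar z$.
\end{lem}

\begin{proof}
The angles $\theta_{ij}=\theta(r_i,r_j,\tau\ell_{ij})$ lie in $(0,\pi)$ and add up to $2\pi$. By (iii), $\Phi$ is smooth near $r$ and
$$\Phi_1(r)=\frac{\ct_k(r_2)}{\sin\theta_{12}}+\frac{\ct_k(r_3)}{\sin\theta_{13}}-\ct_k(r_1)\,\frac{\sin(\theta_{12}+\theta_{13})}{\sin\theta_{12}\,\sin\theta_{13}}\,.$$
This is positive by \eqref{eq:ct}, since $\pi<\theta_{12}+\theta_{13}<2\pi$. The same applies to $\Phi_2$ and $\Phi_3$.

From a point $\bar z\in M^2_k$ draw three segments of lengths $r_i$ with mutual angles $\theta_{ij}$. Their endpoints $\bar p_i$ have mutual distances $\tau\ell_{ij}$. The directions towards the $\bar p_i$ cut the circle of directions at $\bar z$ into three arcs shorter than $\pi$, and this remains true at all points $y$ near $\bar z$. The lengths of the arcs at $y$ are the angles $\theta(\bar u_i(y),\bar u_j(y),\tau\ell_{ij})$, and they add up to $2\pi$. Thus $\Phi(\bar u(y))=0$.
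\end{proof}

\section{The Laplacian of the defect}\label{sec:laplace}

\subsection{Setting and aim}
By Lemma \ref{lem:model}, there is an open set $W\subset(0,R)^3$ containing $u(Z)$ on which $\Phi$ is smooth and all $\Phi_i$ are positive. In particular, $F$ is locally Lipschitz on $u^{-1}(W)$. We are going to prove:

\begin{prop}\label{prop:main}
There are constants $\varepsilon,C>0$ and an open neighborhood $V$ of $Z$, with compact closure in $u^{-1}(W)$, such that
$$\Delta F\le-\varepsilon+C\,|\nabla F|\qquad\text{on }V\,.$$
\end{prop}

\subsection{Three unit vectors}
Define continuous functions on $W$ by
$$G_{ii}=1\,,\qquad G_{ij}=\frac{\Phi_l^2-\Phi_i^2-\Phi_j^2}{2\Phi_i\Phi_j}\quad\text{for }\{i,j,l\}=\{1,2,3\}\,.$$

\begin{lem}\label{lem:gram}
There is a continuous function $B:W\to[0,\infty)$ such that, at every point of $W$ and for all unit vectors $e_1,e_2,e_3$ in a space with a scalar product,
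$$\Big|\sum_{i,j}\Phi_{ij}\big(\langle e_i,e_j\rangle-G_{ij}\big)\Big|\le B\cdot\Big|\sum_i\Phi_ie_i\Big|\,.$$
\end{lem}

\begin{proof}
The terms with $i=j$ vanish. Set $w=\sum_i\Phi_ie_i$. For $\{i,j,l\}=\{1,2,3\}$, expanding $|\Phi_ie_i+\Phi_je_j|^2=|w-\Phi_le_l|^2$ gives
$$2\Phi_i\Phi_j\big(\langle e_i,e_j\rangle-G_{ij}\big)=\langle w,\Phi_ie_i+\Phi_je_j-\Phi_le_l\rangle\,.$$
The right hand side has absolute value at most $(\Phi_1+\Phi_2+\Phi_3)\,|w|$. So we may take $B=(\Phi_1+\Phi_2+\Phi_3)\sum_{i\ne j}|\Phi_{ij}|/(2\Phi_i\Phi_j)$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:main}}
For $\lambda\in\{k,\kappa\}$, consider the continuous function
$$H_\lambda(r)=\sum_i\Phi_i(r)\ct_\lambda(r_i)+\sum_{i,j}\Phi_{ij}(r)\,G_{ij}(r)\,,\qquad r\in W\,.$$

We first compute in the model surface. Let $r\in u(Z)$ and take $\bar z$ and $\bar u$ from Lemma \ref{lem:model}. Since $\Phi\circ\bar u$ vanishes near $\bar z$, so do its gradient and its Laplacian. Thus, at $\bar z$,
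$$\sum_i\Phi_i(r)\nabla\bar u_i=0\,,\qquad\sum_i\Phi_i(r)\ct_k(r_i)+\sum_{i,j}\Phi_{ij}(r)\langle\nabla\bar u_i,\nabla\bar u_j\rangle=0\,.$$
By the first equation and Lemma \ref{lem:gram}, the second equation says that $H_k(r)=0$. Now \eqref{eq:ct} and $\Phi_i(r)>0$ imply $H_\kappa(r)<0$.

Since $Z$ is compact, we find $\varepsilon,C>0$ and an open neighborhood $V$ of $Z$, with compact closure in $u^{-1}(W)$, such that $H_\kappa\circ u\le-\varepsilon$ and $B\circ u\le C$ on $V$.

We repeat the computation in $X$, with all functions on $W$ evaluated at $u$. Let $\varphi\ge0$ be Lipschitz with compact support in $V$. Then each $\Phi_i\varphi$ is again such a function, and (D) applies to it. Using $\nabla F=\sum_i\Phi_i\nabla u_i$ and the Leibniz rule, we obtain
\begin{align*}
-\int\langle\nabla F,\nabla\varphi\rangle\,dm
&=-\sum_i\int\langle\nabla u_i,\nabla(\Phi_i\varphi)\rangle\,dm+\int\varphi\sum_{i,j}\Phi_{ij}\langle\nabla u_i,\nabla u_j\rangle\,dm\\
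&\le\int\varphi\,\Big(\sum_i\Phi_i\ct_\kappa(u_i)+\sum_{i,j}\Phi_{ij}\langle\nabla u_i,\nabla u_j\rangle\Big)\,dm\,.
\end{align*}
By (C), Lemma \ref{lem:gram} applies almost everywhere with $e_i=\nabla u_i$. Hence the last bracket is at most $H_\kappa+B\,|\nabla F|\le-\varepsilon+C\,|\nabla F|$. This proves Proposition \ref{prop:main}.\qed

\section{Conclusion}\label{sec:end}

\subsection{The minimum principle}
It remains to choose a test function.

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $V,\varepsilon,C$ be as in Proposition \ref{prop:main}. The function $F$ is positive on the compact set $\bar V\setminus V$. Choose $0<\eta<4\varepsilon/C^2$ such that $F>\eta$ on this set. Put $\varphi=(\eta-F)^+$ on $V$ and $\varphi=0$ elsewhere. Then $\varphi$ is Lipschitz with compact support in $V$, and $0\le\varphi\le\eta$ because $F\ge0$. Almost everywhere, $\nabla\varphi=-\nabla F$ on $\{\varphi>0\}$ and $\nabla\varphi=0$ on $\{\varphi=0\}$. Proposition \ref{prop:main} and the inequality $C\varphi|\nabla\varphi|\le|\nabla\varphi|^2+\frac14C^2\varphi^2$ give
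\begin{align*}
\int|\nabla\varphi|^2\,dm&\le\int\varphi\,\big(-\varepsilon+C\,|\nabla\varphi|\big)\,dm\\
&\le\int|\nabla\varphi|^2\,dm-\Big(\varepsilon-\frac{C^2\eta}4\Big)\int\varphi\,dm\,.
\end{align*}
Therefore $\int\varphi\,dm=0$. But $\varphi$ is continuous and equals $\eta$ on the non-empty set $Z$, and $m$ has full support. This contradiction proves Theorem \ref{thm:four}, and with it Theorem \ref{thm:main}.
\end{proof}

\subsection{The role of the dimension}
The dimension bound has entered only through (D), whose right hand side is exactly the Laplacian of a distance function on the model \emph{surface}. For an $RCD((N-1)\kappa,N)$ space, the same computation would add the term $(N-2)\sum_i\Phi_i\ct_\kappa(r_i)$ to $H_\kappa$. For $N>2$ this term is positive and the argument breaks down, as it must.

\end{document}
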